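\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nrm}[1]{\|#1\|_{*}}

\begin{document}

\title{Suppression of the Quantum Collapse in the Exact Ground State of a Repulsive Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum particle attracted by the potential $-U_0/r^2$ with $U_0>1/4$ falls onto the center. Mean-field theory predicts that repulsion in a three-dimensional Bose gas stops the fall and creates a condensate with density $\sim r^{-2}$. Many-body calculations have so far supported this condensate only as a metastable state. We prove that it describes the exact ground state of $N\to\infty$ bosons when the singularity is cut off at a distance $\ell$. The gas condenses completely, its radius is proportional to $N$, and neither its profile nor its chemical potential depends on the cutoff. For hard spheres this holds however fast $\ell$ tends to zero. For soft spheres it holds when $N\ell^2\to\infty$, and this condition is sharp: if $N\ell^2$ has a finite limit, an explicit fraction of the gas collapses, and any remainder forms the same type of condensate. Anisotropic attraction, such as that acting on polarized dipoles, is included. Because the Gross-Pitaevskii energy is unbounded from below, we derive the Gross-Pitaevskii equation locally, from a sum rule for adding and removing one particle.
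\end{abstract}

\maketitle

\noindent fall onto the center; ground state; Bose-Einstein condensate; Gross-Pitaevskii equation; hard spheres; sum rule

\section*{Abbreviations}
\noindent
\begin{tabular}{@{}ll}
BEC & Bose-Einstein condensation\\
GP, GPE & Gross-Pitaevskii, Gross-Pitaevskii equation\\
GS & ground state
\end{tabular}

\section{Introduction}

In three dimensions, the operator $-\nabla^2-U_0/r^2$ is bounded from below only for $U_0\le1/4$. Stronger attraction causes the quantum collapse, or fall onto the center \cite{LL}. A short-distance cutoff restores a ground state (GS), but the size of that state is then dictated by the cutoff \cite{anomaly}.

Sakaguchi and Malomed \cite{HS1} proposed that a gas of repelling bosons avoids this difficulty. They found that the Gross-Pitaevskii equation (GPE) with the same potential has a normalizable positive solution, behaving as $1/r$ at the origin, whose radius is fixed by the number of particles $N$ and the scattering length $a_s$. The prediction was extended to polarized dipoles \cite{HS2} and reviewed in Ref.~\cite{review}, which is our starting point. Later mean-field work has addressed the Lee-Huang-Yang term \cite{Shamriz}, angular-momentum modes \cite{HS4}, and the cutoff dependence in two dimensions \cite{LeNguyen}; see Ref.~\cite{SM26} for a recent survey.

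The many-body status of this solution was examined by Astrakharchik and Malomed \cite{GEA}. They observed that one particle can always fall onto the center, that soft spheres can all follow it, and that a hard core may prevent the complete collapse. From Monte Carlo calculations with a trial wave function, they concluded that the mean-field state survives as a \emph{metastable} one. To our knowledge, its relation to the actual GS has not been established. (The binding of many repulsive bosons by a short-range well, a different problem, was studied in Ref.~\cite{CPS}.)

Rigorous derivations of the GPE and of Bose-Einstein condensation (BEC) in traps \cite{LSY,LS,NRS,NNRT} do not settle this question, nor does the recent work on BEC in the homogeneous gas \cite{OAI}. The derivations for traps compare the many-body energy with the minimum of the GP functional, and here there is no minimum. Under $u(x)\to\lambda u(\lambda x)$ the functional is multiplied by $\lambda$ while $\int u^2$ is divided by $\lambda$. For $U_0>1/4$, a vanishing fraction of the particles can therefore carry an arbitrarily negative energy. The energy is dominated by the core, where the gas need not be dilute, and the cloud of interest contributes only a small correction.

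We prove that the exact GS in a cut-off potential nevertheless condenses into the Sakaguchi-Malomed state, and we find the sharp condition on the cutoff. The proof never evaluates the energy of the core. We show instead that removing one particle from the cloud leaves the others with almost no excitation energy. As a result, the wave function of one particle, conditioned on the positions of the rest, obeys a linear Schr\"odinger equation away from the center. Positivity then identifies it without any boundary condition at the origin.

Several ingredients are borrowed. The sum rule is a hard-core version of the double-commutator estimates of Refs.~\cite{Wagner,PS}. The nearest-neighbor correlation factor is due to Dyson \cite{Dyson}, and its use in a test function follows the homogenization of perforated domains \cite{CM}. An upper bound on the chemical potential by particle insertion appears in Ref.~\cite{LSY}. The passage to a random limiting wave function is in the spirit of de Finetti methods \cite{NRS}.

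Section II states the model and the theorems. Section III treats the mean-field equation. Section IV gives bounds on the many-body GS, including the number of collapsed particles. Section V derives the GPE and completes the proofs, and Section VI discusses the results.

\section{The many-body model and the main results}

\subsection{Formulation of the model}

In units with $\hbar=2m=1$, consider the inverse-square potential
\begin{equation}
V(x)=-\frac{U(x/|x|)}{|x|^2},\qquad x\in\cO\equiv\R^3\setminus\{0\},
\end{equation}
with $U$ continuous on the unit sphere. We assume that $V$ is \emph{supercritical}: the lowest eigenvalue of $-\nabla^2_{S^2}-U$ is below $-1/4$. For $U=U_0$ this means $U_0>1/4$. For polarized dipoles, $U=U_0\cos\theta$, the threshold was found numerically to be $U_0\approx1.28$ \cite{HS2}.

The Hamiltonian of $n$ bosons is
\begin{equation}
H_n=\sum_{j=1}^n\left[-\nabla_j^2+V_N(x_j)\right]+\sum_{j<k}v(x_j-x_k).
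\end{equation}
Its lowest energy is $E_n$, with $E_0=0$. We are interested in $n=N$, but will also need neighboring values of $n$ in the same potential $V_N$.

The interaction $v\ge0$ is radial, has finite range, and does not depend on $N$. Either it has a hard core ($v=+\infty$ in a ball) and is bounded outside the core, or it is bounded everywhere and exceeds a positive constant near the origin. Its scattering length is $a_s$. The hard and soft spheres of Ref.~\cite{GEA} are both included.

Each $V_N$ is a bounded function. With a cutoff length $0<\ell=\ell_N\le1$ and a fixed $C_0$, we require only
\begin{equation}
V_N(x)\ge-\frac{C_0}{|x|^2+\ell^2},\qquad
\lim_{N\to\infty}\ \sup_{|x|\ge\delta N}|x|^2\,|V_N(x)-V(x)|=0\quad\text{for all }\delta>0 .
\label{VN}
\end{equation}
The basic example is
\begin{equation}
V_N(x)=\ell^{-2}\hat V(x/\ell),\qquad \hat V\text{ bounded},\qquad \hat V(x)=V(x)+o(|x|^{-2})\ \text{ as }|x|\to\infty .
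\label{Vhat}
\end{equation}
Taking $\ell=1$ gives a Hamiltonian in which only the number of particles varies.

\subsection{The condensate and the threshold of the collapse}

With lengths measured in units of $Na_s$, the GPE is
\begin{equation}
-\nabla^2u+Vu+8\pi u^3=\mu u\quad\text{in }\cO,\qquad \mu<0 .
\label{GPE}
\end{equation}
Solutions are taken in $L^2(\R^3)\cap H^1_{\rm loc}(\cO)$. Passing to the function $2\sqrt\pi\,u$ and the chemical potential $\mu/2$ gives the stationary equation of Refs.~\cite{HS1,review}. If $(u,\mu)$ is a solution, so is $(\lambda u(\lambda x),\lambda^2\mu)$.

Let $\gamma_N$ be the one-body density matrix of the GS of $H_N$, with unit trace and with lengths in units of $Na_s$. The GS exists and is unique for large $N$ by Lemma~\ref{exist} below.

\begin{theorem}\label{T1}
Equation (\ref{GPE}) has exactly one solution $(u_*,\mu_*)$ with $u_*>0$ and $\int u_*^2=1$. Near the origin, $c/|x|\le u_*\le C/|x|$. If $v$ has a hard core, or if $N\ell^2\to\infty$, then
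\begin{equation}
\mathrm{Tr}\,\big|\gamma_N-|u_*\rangle\langle u_*|\big|\to0,\qquad
(Na_s)^2(E_N-E_{N-1})\to\mu_*,\qquad
\frac{\langle|x_1|^2\rangle}{(Na_s)^2}\to\int|x|^2u_*^2 .
\end{equation}
\end{theorem}

For bounded interactions, the condition on $\ell$ cannot be relaxed.

\begin{theorem}\label{T2}
Let $v$ be bounded and continuous at the origin. Let $V_N$ be given by Eq.~(\ref{Vhat}), with $N\ell^2\to\kappa\in[0,\infty)$, and let $-e<0$ be the lowest eigenvalue of $-\nabla^2+\hat V$. In the GS of $H_N$, the fraction of particles in the ball $|x|<2\sqrt\ell$ converges in probability to
\begin{equation}
\sigma=\min\left\{1,\frac{e}{\kappa\,v(0)}\right\},
\label{sigma}
\end{equation}
with $\sigma=1$ for $\kappa=0$. If $\sigma<1$, put $\lambda=1/(1-\sigma)$ and $u(x)=\lambda u_*(\lambda x)$. Then $(Na_s)^2(E_N-E_{N-1})\to\lambda^2\mu_*$ and, for every $\delta>0$,
\begin{equation}
\mathrm{Tr}\,\big|1_{|x|>\delta}\left(\gamma_N-|u\rangle\langle u|\right)1_{|x|>\delta}\big|\to0 .
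\label{outer}
\end{equation}
\end{theorem}

Supercriticality cannot be dropped either. If it fails and $V_N\ge V$, Hardy's inequality gives $H_N\ge0$, so there is no state of negative energy.

Below, $c$ and $C$ are positive constants independent of $N$, which may depend on test functions and compact sets. Wave functions are real, $\|\cdot\|$ is the $L^2$ norm, and an integral without a differential runs over all variables.

\section{The mean-field equation}

Supercriticality provides a function $\varphi_0\in C_c^\infty(\{|x|>1\})$ with $\|\varphi_0\|=1$ whose dilations satisfy
\begin{equation}
\int\left(|\nabla\varphi_L|^2+V\varphi_L^2\right)=-\frac{c_0}{L^2}<0,\qquad \varphi_L(x)=L^{-3/2}\varphi_0(x/L).
\label{super}
\end{equation}
To construct it, multiply $|x|^{-1/2}$ by a smooth approximation of the lowest angular eigenfunction and by a slowly varying cutoff in $\ln|x|$.

The next lemma uses known methods: the Keller-Osserman bound \cite{KO} and Pinchover's Harnack argument \cite{Pinchover}. Isolated singularities of the isotropic equation are classified in Refs.~\cite{WeiDu,CF}. We give a proof in the form needed later.

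\begin{lemma}\label{PDE}
Let $\mu<0$.

(a) If $0\le\rho\in L^2_{\rm loc}(\cO)$ and $\nabla^2\rho\ge2(V+8\pi\rho-\mu)\rho$ in the sense of distributions on $\cO$, then $\rho\le C|x|^{-2}$.

(b) If $|q|\le C(1+|x|^{-2})$, any two nonzero nonnegative solutions of $-\nabla^2\psi+q\psi=0$ in $\cO$ that belong to $L^2(\R^3)\cap H^1_{\rm loc}(\cO)$ are proportional.

(c) Equation (\ref{GPE}) has at most one positive solution for each $\mu$, and $c/|x|\le u\le C/|x|$ near the origin.
\end{lemma}

\begin{proof}
(a) Fix $x_0\neq0$ and $s=|x_0|/4$. For $|x-x_0|<2s$ we have $\nabla^2\rho\ge8\pi\rho^2-Cs^{-4}$. By Jensen's inequality, mollifications of $\rho$ satisfy the same inequality for $|x-x_0|\le s$. The function $\bar\rho=As^2/(s^2-|x-x_0|^2)^2$ obeys $\nabla^2\bar\rho\le24\bar\rho^2/A$ and $\bar\rho\ge A/s^2$, so it satisfies the opposite inequality for large $A$. It blows up at the boundary, and the maximum principle gives the claim.

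(b) Both solutions $\psi_1,\psi_2$ are continuous and positive by Harnack's inequality. Suppose that $z\ge0$ is a square-integrable subsolution in $|x|>r$ vanishing at $|x|=r$. For a cutoff $\zeta$ at infinity,
\begin{equation}
\int\psi_2^2\,|\nabla(\zeta z/\psi_2)|^2=\int\left(|\nabla(\zeta z)|^2+q\zeta^2z^2\right)\le\int|\nabla\zeta|^2z^2 .
\label{ext}
\end{equation}
Letting $\zeta\to1$ shows that $z=0$. Hence, in $|x|\ge r$, the ratio $\psi_1/\psi_2$ lies between its extreme values on $|x|=r$. By Harnack's inequality and scaling, these differ by a factor bounded uniformly in $r\le1$. Thus $\sup(\psi_1/\psi_2)\le C\inf(\psi_1/\psi_2)$ on $\cO$. Applied to $\psi_1-\psi_2\inf(\psi_1/\psi_2)$ in place of $\psi_1$, this shows that the difference vanishes.

(c) Part (a), with $\rho=u^2$, gives the upper bound. Since $u>0$, the operator $-\nabla^2+V+8\pi u^2-\mu$ is nonnegative on $C_c^\infty(\cO)$. Testing it with $\varphi_L$ gives $8\pi\max_{\mathrm{supp}\,\varphi_L}u^2\ge c_0L^{-2}+\mu$. Harnack's inequality then yields $u\ge c/|x|$ in a ball $|x|\le r_1$.

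For two solutions, $u_1\le ku_2$ in such a ball for some $k\ge1$. The function $(u_1-ku_2)_+$ is a subsolution of the linear equation solved by $u_2$, so it vanishes by Eq.~(\ref{ext}). Thus $z=u_1/u_2$ is bounded. It satisfies
\[
\nabla\cdot(u_2^2\nabla z)=8\pi u_2^4\,z(z^2-1).
\]
Put $y=(z-1)_+$ and $\zeta=\min(|x|,r_1)$, and test with $\zeta^2y^p$. Cutoffs at $0$ and $\infty$ can be removed because $u_2\in L^2$ and $y$ is bounded. The Cauchy-Schwarz inequality gives
\[
16\pi\int u_2^4\zeta^2y^{p+1}\le\frac1p\int u_2^2|\nabla\zeta|^2y^{p+1}\le\frac{1}{pc^2}\int u_2^4\zeta^2y^{p+1}<\infty .
\]
For large $p$ this forces $y=0$. Exchanging $u_1$ and $u_2$ completes the proof.
\end{proof}

By scaling, there is at most one positive solution with a given norm. Its existence will follow from the many-body limit.

\section{Bounds on the many-body ground state}

\subsection{Existence and the local energy}

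From now on, lengths are measured in units of $Na_s$ and energies in units of $(Na_s)^{-2}$, with the symbols unchanged. The scattering length becomes $a=1/N$ and the cutoff becomes $\epsilon=\ell/(Na_s)$. The interaction vanishes for $|x|>Ca$ and is at least $ca^{-2}$ for $|x|<ca$. Also, $|x|^2(V_N-V)\to0$ uniformly outside each ball around the origin.

Let $\Omega_m$ be the open set of $m$-particle configurations in which no hard cores touch or overlap. On $\cQ_m=H_0^1(\Omega_m)$, with no symmetry imposed, let $E_m$ be the bottom of the spectrum and define
\[
D_m(\Theta)=\langle\Theta,(H_m-E_m)\Theta\rangle\ge0,\qquad
\nrm{\Theta}^2=D_m(\Theta)+\|\Theta\|^2,\qquad \mu_m=E_m-E_{m-1}.
\]
We single out one coordinate $x$, denote the others by $X=(x_j)$, and put $W=\sum_jv(x-x_j)$. Then
\begin{equation}
D_m(\Theta)=\int\left[|\nabla_x\Theta|^2+(V_N(x)+W-\mu_m)\Theta^2\right]+\int D_{m-1}(\Theta(x,\cdot))\,dx .
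\label{split}
\end{equation}

\begin{lemma}\label{exist}
For large $N$ and every $m\ge1$, $\mu_m<0$, and $H_m$ has a unique normalized GS $\Psi_m$, positive in $\Omega_m$ and symmetric.
\end{lemma}

\begin{proof}
We use the standard binding argument and induction on $m$. Cut $\Psi_{m-1}$ off smoothly so that all its particles lie in $|x_j|<L/2$. This costs an energy $o(L^{-2})$ as $L\to\infty$. Add a particle in the state $\varphi_L$. It does not interact with the others and, by Eqs.~(\ref{VN}) and (\ref{super}), contributes at most $-c_0/(2L^2)$. Hence $\mu_m<0$.

Let $\chi(x)$ be a smooth cutoff vanishing for $|x|<L$ and equal to $1$ for $|x|>2L$. The localization formula and Eq.~(\ref{split}) give, for $\|\Theta\|=1$,
\[
(|\mu_m|-CL^{-2})\|\chi\Theta\|^2\le D_m(\chi\Theta)\le D_m(\Theta)+CL^{-2}.
\]
Minimizing sequences are therefore tight in each coordinate, and Rellich's theorem gives a minimizer. The set $\Omega_m$ is connected, since a path between configurations of distinct points becomes admissible after a dilation. The minimizer is thus unique and positive, hence symmetric.
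\end{proof}

We shall use the ground-state representation
\begin{equation}
D_m(\Theta)=\|\partial\Theta\|^2,\qquad \partial\Theta\equiv\nabla\Theta-\Theta\nabla\ln\Psi_m,\qquad \partial(F\Theta)=F\partial\Theta+\Theta\nabla F .
\label{gsr}
\end{equation}
It follows by integration by parts on $C_c^\infty(\Omega_m)$ and extends to $\cQ_m$ by continuity.

\begin{lemma}\label{local}
Let $\chi_0(x)=\min\{1,(|x|^2+\epsilon^2)^{1/2}\}$. For every $m$ and $\Theta\in\cQ_m$,
\begin{equation}
\int\chi_0^2\left[|\nabla_x\Theta|^2+(W+|\mu_m|)\Theta^2\right]+\int\chi_0^2D_{m-1}(\Theta(x,\cdot))\,dx\le C\nrm{\Theta}^2 .
\label{loc}
\end{equation}
Consequently, for compact $K\subset\cO$ and $j\ne k$,
\begin{equation}
\int1_K(x_j)\left(|\nabla_j\Theta|^2+\frac{\Theta^2}{|x_j-x_k|^2}\right)\le C_K\nrm{\Theta}^2 .
\label{pair}
\end{equation}
The constants do not depend on $m$.
\end{lemma}

\begin{proof}
Since $|\nabla\chi_0|\le1$, Eq.~(\ref{gsr}) gives $D_m(\chi_0\Theta)\le2\nrm{\Theta}^2$. Apply Eq.~(\ref{split}) to $\chi_0\Theta$ and use $\chi_0^2V_N\ge-C_0$. Equation (\ref{pair}) follows from Hardy's inequality in $x_j$, after multiplying $\Theta$ by a cutoff in $x_j$.
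\end{proof}

\subsection{The number of particles near the center}

In what follows, $n=n_N$ is any sequence with $n/N\to1$, and $\Psi=\Psi_n(x,X)$. Probabilities $\mathbb P$ and averages $\E$ refer to the weight $\Psi^2$.

\begin{lemma}\label{core}
Let $0\le b_N\le Ca$. If $v$ has a hard core, or if $N^{3/2}\max(b_N,\epsilon)\to\infty$, then for small $\delta$
\[
\limsup_{N\to\infty}\mathbb P(b_N\le|x|<\delta)\le C\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $2s\ge2a$ centered at $x_j$, and let $\bar\psi$ be the mean of a function $\psi$ over $B$. We have $\|\psi-\bar\psi\|_{L^6(B)}\le C\|\nabla\psi\|_{L^2(B)}$. On the ball of radius $ca$ around $x_j$, either $v\ge ca^{-2}$ or $\psi$ vanishes. H\"older's inequality on this small ball bounds $a\bar\psi^2$ by $C\int_B(|\nabla\psi|^2+W\psi^2)$. With Poincar\'e's inequality, this gives
\begin{equation}
\int_B\psi^2\le\frac{Cs^3}{a}\int_B\left(|\nabla\psi|^2+W\psi^2\right).
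\label{cell}
\end{equation}

Fix $A\ge1$. Cover the shell $r/2<|x|\le r$ by at most $CAr/a$ disjoint cubes of side $s=(ar^2/A)^{1/3}$. If $r\ge La$ with $L=L(A)$ large, then $a\le s\le r/100$. By symmetry, the probability that $x$ is the only particle in a given cube is at most $1/n$. If the cube contains some $x_j$, we apply Eq.~(\ref{cell}) to $\Psi(\cdot,X)$. The balls used have bounded overlap, so
\[
\mathbb P(r/2<|x|\le r)\le CAr+\frac{Cr^2}{A}\int_{r/4<|x|<2r}\left(|\nabla_x\Psi|^2+W\Psi^2\right).
\]
Summing over dyadic $r$ and using Eq.~(\ref{loc}) gives $\mathbb P(La<|x|<\delta)\le CA\delta+C/A$. Choose $A=\delta^{-1/2}$.

The ball $|x|\le La$ is covered by an $N$-independent number of cubes of diameter $ca$. Let $\cN$ count the particles with $|x|\ge b_N$ in one of them. For a hard core, $\cN\le1$. Otherwise, summing Eq.~(\ref{loc}) over all particles gives
\[
a^{-2}\max(b_N,\epsilon)^2\,\E[\cN(\cN-1)]\le Cn .
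\]
Hence $\E\cN\le1+CN^{-1/2}/\max(b_N,\epsilon)=o(N)$.
\end{proof}

Let $\rho_X=(n-1)^{-1}\sum_j\delta_{x_j}$ be the empirical distribution of $X$. Under the hypotheses of Theorem~\ref{T1}, Lemma~\ref{core} with $b_N=0$ gives
\begin{equation}
\lim_{\delta\to0}\limsup_{N\to\infty}\E\,\big|\rho_X(\{|x|<\delta\})-\sigma\big|=0
\label{frac}
\end{equation}
with $\sigma=0$.

\subsection{The collapsed fraction of soft spheres}

We now prove the first assertion of Theorem~\ref{T2}, for every sequence $n/N\to1$. In this subsection only, we return to the original units. Put $F(s)=-es+\kappa v(0)s^2/2$. Its unique minimizer on $[0,1]$ is the number $\sigma$ of Eq.~(\ref{sigma}).

By Lemma~\ref{exist}, $E_n\le E_k$ for $k\le n$. Placing $k$ particles in the one-body GS, whose size is $\ell\to0$, gives
\[
E_k\le-ke/\ell^2+k^2[v(0)+o(1)]/2 .
\]
Therefore $\ell^2E_n/N\le F(\sigma)+o(1)$.

Conversely, localization at the distance $\sqrt\ell$ gives $-\nabla^2+V_N\ge-e\ell^{-2}1_{|x|<2\sqrt\ell}-C/\ell$. If $\cN$ counts the particles in $|x|<2\sqrt\ell$, then
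\[
H_n\ge-\frac{e\cN}{\ell^2}+\frac{v(0)-o(1)}{2}\,\cN(\cN-1)-\frac{Cn}{\ell}.
\]
Thus $\E F(\cN/N)\le F(\sigma)+o(1)$, and $\cN/N\to\sigma$ in probability.

If $\sigma<1$, then $\kappa>0$ and $N\ell\to\infty$. Lemma~\ref{core} applies with $b_N=2\sqrt\ell/(Na_s)$ and yields Eq.~(\ref{frac}) again. The remaining assertions of both theorems will be deduced from Eq.~(\ref{frac}), which we now assume with a fixed $\sigma<1$ for all sequences $n/N\to1$.

\section{Derivation of the Gross-Pitaevskii equation}

The operator $\partial$ now acts on $X$ and refers to $\Psi_{n-1}$. By Eq.~(\ref{split}), the Schr\"odinger equation for $\Psi$ reads
\begin{equation}
\int\left[\nabla_x\Psi\cdot\nabla_xT+(V_N+W-\mu_n)\Psi T+\partial\Psi\cdot\partial T\right]=0,\qquad T\in\cQ_n .
\label{Schr}
\end{equation}
For $\varphi\in C_c^\infty(\cO)$ and compact $K\subset\cO$, Lemma~\ref{local} gives
\begin{equation}
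\|\nabla_x(\varphi\Psi)\|\le C,\qquad \|1_K(x)\partial\Psi\|\le C .
\label{apriori}
\end{equation}
For any function $g$, the Cauchy-Schwarz and Hardy inequalities give
\begin{equation}
\int|\varphi(x)\Psi(x,X)\,g(x-x_j)|\,dx\le2\,\big\||z|g(z)\big\|\;\|\nabla_x(\varphi\Psi)(\cdot,X)\| .
\label{Hardy}
\end{equation}

\subsection{Adding one particle}

Let $0\le h\le1$ be a radial cutoff that vanishes on the range of $v$, equals $1$ for $|z|\ge Ca$, and has $|\nabla h|\le C/a$. Then
\begin{equation}
\|\nabla h\|^2\le Ca,\qquad \|\nabla h\|_{L^1}\le Ca^2,\qquad
\|1-h^2\|_{L^1}+\big\||z|\nabla h\big\|^2\le Ca^3,\qquad |\nabla h|\le C/|z| .
\label{h}
\end{equation}

\begin{lemma}\label{chem}
For large $N$, $-C\le\mu_n\le-c$, and $\E\,e^{c|x|}\le C$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{frac}), $\E\chi_0(x)^2\ge c$, so Eq.~(\ref{loc}) gives the lower bound.

For the upper bound, add a particle to $\Psi(y_1,\dots,y_n)$ by means of the factor $T=\varphi(x)\prod_ih(x-y_i)$. The new particle does not interact, so Eqs.~(\ref{split}) and (\ref{gsr}) give
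\[
D_{n+1}(T\Psi)=\int\Psi^2\left[|\nabla T|^2+(V_N(x)-\mu_{n+1})T^2\right],
\]
where $\nabla$ acts on all variables. In $\int\Psi^2|\nabla T|^2$, the squares of the gradients of single factors $h$ contribute at most $2n\|\nabla h\|^2\|\varphi\|_\infty^2$. Products of gradients of two different factors require a pair of particles at distance at most $Ca$ near the support of $\varphi$. By Eq.~(\ref{pair}), the mean number of such pairs is $O(n^2a^2)=O(1)$, and each contributes $O(a)$. The terms linear in $\nabla\varphi$ are $O(na^2)$. Finally, $T=\varphi$ outside a set of $x$ of volume $O(na^3)$. Thus
\begin{equation}
0\le D_{n+1}(T\Psi)\le\int\left(|\nabla\varphi|^2+V\varphi^2\right)+|\mu_{n+1}|\,\|\varphi\|^2+C_1\|\varphi\|_\infty^2+o(1),
\label{add}
\end{equation}
with $C_1$ independent of $\varphi$. For $\varphi=\varphi_L$ this gives $|\mu_{n+1}|\ge c_0L^{-2}-CL^{-3}-o(1)$. Fix $L$ large, and replace $n$ by $n-1$.

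Equations (\ref{split}) and (\ref{gsr}) also give $\int(V_N-\mu_n)\chi^2\Psi^2\le\int|\nabla\chi|^2\Psi^2$ for bounded Lipschitz $\chi(x)$. Take $\chi=\zeta(x)e^{\beta\min(|x|,L)}$, where $\beta$ is small and $\zeta$ cuts off a large fixed ball. Letting $L\to\infty$ yields the exponential bound.
\end{proof}

\subsection{A sum rule for removing one particle}

Removing a particle from the orbital $\varphi$ produces the state $A_\varphi(X)=\int\varphi(x)\Psi(x,X)\,dx$, which belongs to $\cQ_{n-1}$.

\begin{lemma}\label{sum}
For $\varphi\in C_c^\infty(\cO)$,
\begin{equation}
\|\partial A_\varphi\|^2\le(\mu_n-\mu_{n+1})\|A_\varphi\|^2+C/N .
\label{sumrule}
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi_x=\Psi(x,X)$, $t_x=\varphi(x)\prod_jh(x-x_j)$, and $h=h(x-y)$. Consider the $(n+1)$-particle functions
\[
\Theta_1=h\,t_x\Psi_y,\qquad \Theta_2=h\,t_y\Psi_x .
\]
The first is the function $T\Psi$ used above, so $D_{n+1}(\Theta_1)\le C$ by Eq.~(\ref{add}). Sum it over the $n+1$ choices of the added particle. The form $D_{n+1}$ is nonnegative on this sum, and all exchange terms are equal. Hence
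\begin{equation}
D_{n+1}(\Theta_1,\Theta_2)\ge-D_{n+1}(\Theta_1)/n\ge-C/N .
\label{exch}
\end{equation}

On the other hand,
\[
D_{n+1}(\Theta_1,\Theta_2)=\int\Big[\partial\Theta_1\cdot\partial\Theta_2+\nabla_x\Theta_1\cdot\nabla_x\Theta_2+\nabla_y\Theta_1\cdot\nabla_y\Theta_2
+\big(V_N(x)+V_N(y)-\mu_n-\mu_{n+1}\big)\Theta_1\Theta_2\Big].
\]
Subtract Eq.~(\ref{Schr}) with $T=h^2t_xt_y\Psi_y$, integrated over $y$, and the same identity with $x$ and $y$ exchanged. The external potential cancels, and the product rule gives
\begin{align}
D_{n+1}(\Theta_1,\Theta_2)={}&\int h^2\Big[(\mu_n-\mu_{n+1})\,t_x\Psi_x\,t_y\Psi_y-\partial(t_x\Psi_x)\cdot\partial(t_y\Psi_y)\Big]
+2\int h^2\Psi_x\Psi_y\,\nabla_Xt_x\cdot\nabla_Xt_y\nonumber\\
&+2\int t_y\Psi_y\Big[|\nabla h|^2t_x\Psi_x+h\nabla h\cdot(\Psi_x\nabla_xt_x-t_x\nabla_x\Psi_x)\Big].
\label{double}
\end{align}

By Hardy's inequality and Eqs.~(\ref{apriori}) and (\ref{h}), $\|\Psi_x\nabla_xt_x\|\le CN$ and $\|\Psi_x\nabla_Xt_x\|^2\le CN$. By Young's convolution inequality, the last integral in Eq.~(\ref{double}) is then $O(a+Na^2)$. By Eq.~(\ref{Hardy}),
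\begin{equation}
\sum_j\Big\|\int\Psi_x|\nabla_jt_x|\,dx\Big\|^2\le CNa^3,
\label{small}
\end{equation}
which bounds the second integral. Replacing $h^2$ by $1$ in the first integral costs $O(Na^3)$, again by Young's inequality. With $\tilde A=\int t_x\Psi_x\,dx$, Eqs.~(\ref{exch}) and (\ref{double}) therefore give
\[
\|\partial\tilde A\|^2\le(\mu_n-\mu_{n+1})\|\tilde A\|^2+C/N .
\]
Since $\int(t_x-\varphi)^2dx\le CNa^3$ for every $X$, Eqs.~(\ref{apriori}) and (\ref{small}) give $\nrm{\tilde A-A_\varphi}\le C/N$. This proves the claim.
\end{proof}

We do not know that $E_n$ is convex in $n$, so the right-hand side of Eq.~(\ref{sumrule}) is not yet known to be small. We first treat sequences for which
\begin{equation}
\limsup_{N\to\infty}(\mu_n-\mu_{n+1})\le0,
\label{convex}
\end{equation}
and remove this restriction in Sec.~\ref{end}. For such sequences,
\begin{equation}
\Big\|\int g(x)\,\partial\Psi(x,X)\,dx\Big\|\to0
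\label{soft}
\end{equation}
for every $g\in L^2$ with compact support in $\cO$. For smooth $g$ this is Lemma~\ref{sum}, and the general case follows by approximation, using Eq.~(\ref{apriori}).

\subsection{Two-body scattering and the mean field}

Let $f_0$ be the radial solution of $(-2\nabla^2+v)f_0=0$ that vanishes on the hard core, if any, and equals $1-a/|z|$ beyond the range of $v$. It is Lipschitz and satisfies $0\le f_0'\le a/|z|^2$, because $|z|^2f_0'$ is nondecreasing. Put $R=N^{-2/3}$, and let $f$ be the average of $\min\{1,f_0/f_0(s)\}$ over $s\in[R/2,R]$. Then $0\le f<1$ for $|z|<R$, and $f=1$ for $|z|\ge R$. Outside the hard core,
\begin{equation}
(-2\nabla^2+v)f=G,\qquad 0\le G\le\frac{Ca}{R^3}1_{|z|\le R},\qquad \int G=8\pi a\,[1+o(1)],\qquad \big\||z|\nabla f\big\|\le Ca\sqrt R .
\label{f}
\end{equation}

Write $f_j=f(x-x_j)$, and likewise $v_j$ and $G_j$. We use two correlation factors,
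\[
J_-=(1-S)_+\quad\text{with}\quad S=\sum_j(1-f_j),\qquad J_+=\min_jf_j .
\]
Both vanish when $x$ enters a hard core, and both satisfy $|\nabla_jJ_\pm|\le|\nabla f(x-x_j)|$ and $|\nabla_xJ_\pm|\le\sum_j|\nabla f(x-x_j)|$. Let $\cD$ be the gradient in $(x,X)$, and set
\[
\mathcal B(J,M)=\int(\cD J\cdot\cD M+WJM).
\]
Call $j$ \emph{isolated} if $|x_j-x_k|>2R$ for all other $x_k$ in $X$.

\begin{lemma}\label{Kato}
Let $M=\varphi(x)\Theta(X)\Psi(x,X)$, with $0\le\varphi\in C_c^\infty(\cO)$ and $0\le\Theta\in\cQ_{n-1}$. Then
\begin{equation}
\mathcal B(J_-,M)\le\int\sum_jG_jM,\qquad \mathcal B(J_+,M)\ge\int\sum_{j\ \mathrm{isolated}}G_jM .
\label{twosided}
\end{equation}
\end{lemma}

\begin{proof}
For any bounded Lipschitz function $p$, Eq.~(\ref{f}) gives
\[
\int\left[\cD f_j\cdot\cD(pM)+v_jf_j\,pM\right]=\int G_j\,pM .
\]
This is justified by approximating $\Theta$ and $\Psi$ with smooth functions supported away from the hard cores.

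First take $p=\beta(S)$, where $\beta$ is nonincreasing, equals $1$ for $S\le1-\tau$, and vanishes for $S\ge1$. After summing over $j$, the derivative of $\beta$ contributes $-\beta'M|\cD S|^2\ge0$ on the left. Drop this term, let $\tau\to0$, and use $J_-\le f_j$. This gives the first inequality.

Next take $p=p_j=e^{-f_j/\tau}/\sum_ke^{-f_k/\tau}$. Then $\sum_jp_j\cD f_j=\cD J^\tau$, where $J^\tau=-\tau\ln\sum_ke^{-f_k/\tau}$, and
\[
\sum_j\cD f_j\cdot\cD p_j=-\frac1\tau\Big(\sum_jp_j|\cD f_j|^2-\Big|\sum_jp_j\cD f_j\Big|^2\Big)\le0 .
\]
Hence $\int(\cD J^\tau\cdot\cD M+\sum_jv_jf_jp_jM)\ge\int\sum_jG_jp_jM$. As $\tau\to0$, $J^\tau\to J_+$ uniformly with bounded gradients, and $\lim\sum_jv_jf_jp_j\le WJ_+$. For isolated $j$, $p_j\to1$ when $|x-x_j|<R$. This gives the second inequality.
\end{proof}

Let $\theta_\eta$ be a smooth radial mollifier supported in $|z|\le\eta$. Define the residual of the mean-field equation by
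\[
r_\eta(X)=\int\Psi(x,X)\left(-\nabla^2+V-\mu_n+8\pi\,\theta_\eta*\rho_X\right)\varphi(x)\,dx .
\]

\begin{lemma}\label{resid}
Assume Eq.~(\ref{convex}), and let $0\le\varphi\in C_c^\infty(\cO)$. For all small $\eta$,
\[
\limsup_{N\to\infty}\|r_\eta\|\le C\sqrt\eta,
\]
with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $K\subset\cO$ of the support of $\varphi$. Let $0\le\Theta\in\cQ_{n-1}$ and $M=\varphi\Theta\Psi$. Errors denoted by $o(1)$ refer to $N\to\infty$ at fixed $\eta$ and are uniform in $\Theta$.

\emph{Step 1: testing the Schr\"odinger equation.} Insert $T=\varphi J\Theta$, with $J=J_\pm$, in Eq.~(\ref{Schr}). Using $\Theta\partial\Psi=\nabla_X(\Theta\Psi)+\Psi(\partial\Theta-2\nabla_X\Theta)$, we obtain
\begin{align*}
0={}&\mathcal B(J,M)+\int\Theta J\left[\nabla_x\Psi\cdot\nabla\varphi+(V_N-\mu_n)\Psi\varphi\right]+\int\varphi J\,\partial\Psi\cdot\partial\Theta\\
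&-\int\Theta\Psi\,\nabla\varphi\cdot\nabla_xJ+\int\varphi\Psi\,(\partial\Theta-2\nabla_X\Theta)\cdot\nabla_XJ .
\end{align*}
For every $X$, $\int(1-J)^2dx\le CNR^3=C/N$. By Eq.~(\ref{apriori}), we may therefore replace $J$ by $1$ in the two integrals on the first line, with error $o(1)\nrm{\Theta}$. The second of them becomes $\langle\partial A_\varphi,\partial\Theta\rangle=o(1)\nrm{\Theta}$, by Eq.~(\ref{soft}).

On the second line, only particles with $x_j\in K$ contribute. Integrate over $x$ first, using Eqs.~(\ref{Hardy}) and (\ref{f}), and then use Eq.~(\ref{pair}) for $\nabla_j\Theta$. Both integrals are bounded by $Cna\sqrt R\,\nrm{\Theta}=o(1)\nrm{\Theta}$. Thus
\begin{equation}
\mathcal B(J_\pm,M)+\int\Theta\Psi\,(-\nabla^2+V-\mu_n)\varphi=o(1)\nrm{\Theta}.
\label{tested}
\end{equation}

\emph{Step 2: averaging the scatterers.} By Gauss's law, $G-(\int G)\theta_\eta=\nabla\cdot\mathbf F$ for a radial field $\mathbf F$ supported in $|z|\le\eta$, with $|\mathbf F|\le Ca/\max(|z|,R)^2$. We have $\|\mathbf F\|^2\le Ca^2/R$ and
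\[
\int|\mathbf F(x-x_j)|\,|\mathbf F(x-x_k)|\,dx\le\frac{Ca^2}{|x_j-x_k|}1_{|x_j-x_k|\le2\eta}\le\frac{Ca^2\eta}{|x_j-x_k|^2}.
\]
For any set $I(X)$ of indices with $x_j\in K$, Eq.~(\ref{pair}) then gives
\[
\int\Theta^2\Big|\sum_{j\in I}\mathbf F(x-x_j)\Big|^2\le C\left(a/R+\eta\right)\nrm{\Theta}^2 .
\]
Integrate by parts in $x$ and use Eq.~(\ref{apriori}). In either sum in Eq.~(\ref{twosided}), $G$ may thus be replaced by $(\int G)\theta_\eta$, with error at most $[C\sqrt\eta+o(1)]\nrm{\Theta}$.

Let $\cN(X)$ be the number of nonisolated particles in $K$. By Eq.~(\ref{pair}), $\int\Theta^2\cN/N\le CNR^2\nrm{\Theta}^2$, and $NR^2\to0$. Since $\theta_\eta$ is bounded, restoring these particles to the second sum costs $o(1)\nrm{\Theta}$. Both sums therefore equal $8\pi\int(\theta_\eta*\rho_X)M$ within the stated errors. Combining the two inequalities (\ref{twosided}) with Eq.~(\ref{tested}) yields
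\begin{equation}
|\langle\Theta,r_\eta\rangle|\le\left[C\sqrt\eta+o(1)\right]\nrm{\Theta}.
\label{weak}
\end{equation}

\emph{Step 3: testing the residual with itself.} Write $r_\eta=\int\Psi k\,dx$, with $k(x,X)=(-\nabla^2+V-\mu_n+8\pi\theta_\eta*\rho_X)\varphi$. Then $r_\eta\in\cQ_{n-1}$ and
\[
\partial r_\eta=\int k\,\partial\Psi\,dx+\int\Psi\nabla_Xk\,dx .
\]
The last term tends to zero in $L^2$, since $|\nabla_Xk|^2\le C_\eta/N$. The part of $k$ that does not depend on $X$ is handled by Eq.~(\ref{soft}). For the other part, use the Fourier transform $\hat\theta_\eta$ and $|\hat\rho_X|\le1$:
\[
\Big\|\int(\theta_\eta*\rho_X)\varphi\,\partial\Psi\,dx\Big\|\le C\int|\hat\theta_\eta(p)|\,\Big\|\int e^{ip\cdot x}\varphi\,\partial\Psi\,dx\Big\|\,dp\to0
\]
by Eq.~(\ref{soft}) and dominated convergence. Hence $\|\partial r_\eta\|\to0$.

The positive and negative parts of $r_\eta$ have $*$-norm at most $\nrm{r_\eta}$. Using them as $\Theta$ in Eq.~(\ref{weak}) gives $\|r_\eta\|^2\le[C\sqrt\eta+o(1)]\,[\|r_\eta\|+o(1)]$, which proves the lemma.
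\end{proof}

\subsection{Identification of the condensate}

\begin{proposition}\label{prop}
Assume Eqs.~(\ref{frac}) and (\ref{convex}). Then Eq.~(\ref{GPE}) has a unique positive solution $(u,\mu)$ with $\int u^2=1-\sigma$. Both $\mu_n$ and $\mu_{n+1}$ tend to $\mu$, and the one-body density matrix of $\Psi_n$ satisfies Eq.~(\ref{outer}).
\end{proposition}

\begin{proof}
Define the conditional wave function
\[
\psi_X=\Psi(\cdot,X)/\|\Psi(\cdot,X)\|\ge0 .
\]
The one-body density matrix is $\E|\psi_X\rangle\langle\psi_X|$. Regard $(\psi_X,\rho_X)$ as a random pair. The first component lies in the unit ball of $L^2(\R^3)$, equipped with the topology of $L^2_{\rm loc}(\cO)$. The second is a probability measure, with the weak topology.

The laws of these pairs are tight, by Eq.~(\ref{apriori}), Rellich's theorem, and Lemma~\ref{chem}. Along a subsequence they converge to the law of a pair $(\psi,\rho)$, and $\mu_n\to\mu<0$. By lower semicontinuity, $\E\|\nabla(\varphi\psi)\|^2<\infty$ for every $\varphi\in C_c^\infty(\cO)$. By Eq.~(\ref{frac}), almost surely $\rho=\sigma\delta_0+\rho'$, where $\rho'$ is a measure of mass $1-\sigma$ on $\cO$.

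Let $g\in C_c(\cO)$, and let $F(\rho)$ be a bounded Lipschitz function of finitely many integrals of bounded continuous functions against $\rho$. Replacing one particle by another changes $F(\rho_X)$ by $O(1/N)$. Bose symmetry therefore gives
\[
\E\Big[F(\rho_X)\int g\psi_X^2\Big]=\E[F(\rho_X)g(x)]=\E\Big[F(\rho_X)\int g\,d\rho_X\Big]+O(1/N).
\]
In the limit, this says
\begin{equation}
\E[\psi^2\,|\,\rho]=\rho'\quad\text{on }\cO .
\label{self}
\end{equation}
By Sobolev's inequality, $\rho'$ thus has a density in $L^3_{\rm loc}(\cO)$.

The quantity $\|r_\eta\|^2$ is the mean square of a bounded continuous function of $(\psi_X,\rho_X,\mu_n)$. Lemma~\ref{resid} gives
\[
\E\Big|\int\psi\,(-\nabla^2+V-\mu+8\pi\theta_\eta*\rho')\varphi\Big|^2\le C\eta .
\]
Let $\eta\to0$, using Fatou's lemma and a countable family of $\varphi\ge0$ with dense span. Almost surely,
\begin{equation}
-\nabla^2\psi+q\psi=0\quad\text{in }\cO,\qquad q=V+8\pi\rho'-\mu .
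\label{linear}
\end{equation}

It follows that $\nabla^2\psi^2\ge2q\psi^2$. Conditioning on $\rho$ and using Eq.~(\ref{self}) gives $\nabla^2\rho'\ge2q\rho'$. Lemma~\ref{PDE}(a) shows that $\rho'\le C|x|^{-2}$, so Lemma~\ref{PDE}(b) applies to Eq.~(\ref{linear}). For given $\rho$, all the functions $\psi$ are therefore multiples of a single one. By Eq.~(\ref{self}), and because $\rho'\neq0$, they are multiples of $\sqrt{\rho'}$, which itself solves Eq.~(\ref{linear}).

Thus $u=\sqrt{\rho'}$ is a positive solution of the GPE with $\int u^2=1-\sigma$. By Lemma~\ref{PDE}(c) and scaling, $(u,\mu)$ is deterministic and independent of the subsequence. Moreover, $\psi=\xi u$ with a random number $\xi$ satisfying $\E\xi^2=1$.

For compact $K\subset\cO$, the map $\psi\mapsto|1_K\psi\rangle\langle1_K\psi|$ is bounded and continuous in the trace norm. Hence $\E|1_K\psi_X\rangle\langle1_K\psi_X|\to|1_Ku\rangle\langle1_Ku|$ in that norm. Lemma~\ref{chem} controls large $|x|$, and Eq.~(\ref{outer}) follows.

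Finally, $\|A_\varphi\|^2\to(\int\varphi u)^2>0$ for nonzero $\varphi\ge0$. Lemma~\ref{sum} then gives $\liminf(\mu_n-\mu_{n+1})\ge0$. With Eq.~(\ref{convex}), this yields $\mu_{n+1}\to\mu$.
\end{proof}

\subsection{Completion of the proofs}\label{end}

It remains to verify Eq.~(\ref{convex}) for $n=N$. Call $n$ \emph{regular} if $\mu_n-\mu_{n+1}\le N^{-1/2}$. Lemma~\ref{chem} holds along every sequence $n/N\to1$, so $\mu_n$ is bounded uniformly for $|n-N|\le N^{2/3}$. In this window, any run of nonregular integers has length at most $C\sqrt N$.

Let $k=N$ or $k=N+1$. Let $n'$ be the largest regular integer below $k$, and $n''$ the smallest regular integer not below $k$. Both are $N+O(\sqrt N)$. The chemical potential decreases at every nonregular step, so
\[
\mu_{n'+1}\ge\mu_k\ge\mu_{n''} .
\]
Proposition~\ref{prop} applies to $n'$ and $n''$ and shows that both ends tend to $\mu$. Hence $\mu_N-\mu_{N+1}\to0$, and the proposition applies to $n=N$.

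Together with the scaling of Eq.~(\ref{GPE}) and Lemma~\ref{PDE}(c), this proves the assertions about $u_*$ and all of Theorem~\ref{T2}. When $\sigma=0$, Lemma~\ref{core} allows us to let $\delta\to0$ in Eq.~(\ref{outer}), giving complete BEC. The exponential bound of Lemma~\ref{chem} then gives convergence of the mean square radius. This proves Theorem~\ref{T1}. \hfill$\square$

\section{Discussion and conclusion}

The singular condensate predicted in Refs.~\cite{HS1,HS2} is the large-$N$ limit of the exact GS for every supercritical inverse-square attraction, under the cutoff conditions of Theorem~\ref{T1}. In a one-particle problem the cutoff sets the size of the bound state. In the gas, that size is of order $Na_s$ and the cutoff disappears from the limit. The GP scaling does not have to be imposed, because the gas selects it by itself.

For a fixed potential $\hat V$, summing the chemical potentials in Theorem~\ref{T1} gives, in the original units,
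\begin{equation}
E_N=E_\infty+\frac{|\mu_*|+o(1)}{a_s^2N},
\end{equation}
with a finite $E_\infty$ that depends on the core. The binding energy thus saturates, although arbitrarily many particles are bound, and the condensate enters only through the $1/N$ correction.

The results are consistent with the observation of Ref.~\cite{GEA} that $E_N\to-\infty$ when the cutoff is removed at fixed $N$. They show how little of the gas need take part in this divergence. For hard spheres it involves $o(N)$ particles, whatever the cutoff, and no energy barrier is needed to protect the condensate. For soft spheres a macroscopic collapse begins only at $\ell\sim N^{-1/2}$, with the fraction given by Eq.~(\ref{sigma}).

The proof uses compactness and supplies no rate of convergence. It treats short-range interactions and does not describe the dense core or the time evolution. A natural next problem is a pair of attractive centers separated by a distance of order $Na_s$. There each center can support its own positive solution of the linear equation, so Lemma~\ref{PDE}(b) would need a replacement.

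\begin{thebibliography}{99}
\bibitem{LL} Landau, L. D.; Lifshitz, E. M. \textit{Quantum Mechanics: Nonrelativistic Theory}. Nauka: Moscow, 1974.

\bibitem{anomaly} Gupta, K. S.; Rajeev, S. G. Renormalization in quantum mechanics. \emph{Phys. Rev. D} \textbf{1993}, \emph{48}, 5940.

\bibitem{HS1} Sakaguchi, H.; Malomed, B. A. Suppression of the quantum-mechanical collapse by repulsive interactions in a quantum gas. \emph{Phys. Rev. A} \textbf{2011}, \emph{83}, 013607.

\bibitem{HS2} Sakaguchi, H.; Malomed, B. A. Suppression of the quantum collapse in an anisotropic gas of dipolar bosons. \emph{Phys. Rev. A} \textbf{2011}, \emph{84}, 033616.

\bibitem{review} Malomed, B. A. Suppression of quantum-mechanical collapse in bosonic gases with intrinsic repulsion: a brief review. arXiv:1804.06607.

\bibitem{Shamriz} Shamriz, E.; Chen, Z.; Malomed, B. A. Suppression of the quasi-two-dimensional quantum collapse in the attraction field by the Lee-Huang-Yang effect. arXiv:2006.02576.

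\bibitem{HS4} Sakaguchi, H.; Malomed, B. A. Angular-momentum modes in a bosonic condensate trapped in the inverse-square potential. arXiv:2311.06507.

\bibitem{LeNguyen} Le, B.-D.; Nguyen, D.-T. Rotating two-dimensional Bose-Einstein condensates in power-law traps: collapse, Thomas-Fermi scaling, and the inverse-square endpoint. arXiv:2611.04849.

\bibitem{SM26} Sakaguchi, H.; Malomed, B. A. Quantum-mechanical wave functions in singular potentials: linear and nonlinear states. arXiv:2608.20282.

\bibitem{GEA} Astrakharchik, G. E.; Malomed, B. A. Quantum versus mean-field collapse in a many-body system. \emph{Phys. Rev. A} \textbf{2015}, \emph{92}, 043632.

\bibitem{CPS} Chen, K.; Prokof'ev, N. V.; Svistunov, B. V. Trapping collapse. arXiv:1802.00846.

\bibitem{LSY} Lieb, E. H.; Seiringer, R.; Yngvason, J. Bosons in a trap: a rigorous derivation of the Gross-Pitaevskii energy functional. \emph{Phys. Rev. A} \textbf{2000}, \emph{61}, 043602.

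\bibitem{LS} Lieb, E. H.; Seiringer, R. Proof of Bose-Einstein condensation for dilute trapped gases. \emph{Phys. Rev. Lett.} \textbf{2002}, \emph{88}, 170409.

\bibitem{NRS} Nam, P. T.; Rougerie, N.; Seiringer, R. Ground states of large bosonic systems: the Gross-Pitaevskii limit revisited. \emph{Anal. PDE} \textbf{2016}, \emph{9}, 459.

\bibitem{NNRT} Nam, P. T.; Napi\'orkowski, M.; Ricaud, J.; Triay, A. Optimal rate of condensation for trapped bosons in the Gross-Pitaevskii regime. \emph{Anal. PDE} \textbf{2022}, \emph{15}, 1585.

\bibitem{OAI} OpenAI. Ground-state condensation in the dilute hard-sphere gas. Preprint, 2026, github.com/openai/math.

\bibitem{Wagner} Wagner, H. Long-wavelength excitations and the Goldstone theorem in many-particle systems with ``broken symmetries''. \emph{Z. Phys.} \textbf{1966}, \emph{195}, 273.

\bibitem{PS} Pitaevskii, L.; Stringari, S. Uncertainty principle, quantum fluctuations, and broken symmetries. \emph{J. Low Temp. Phys.} \textbf{1991}, \emph{85}, 377.

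\bibitem{Dyson} Dyson, F. J. Ground-state energy of a hard-sphere gas. \emph{Phys. Rev.} \textbf{1957}, \emph{106}, 20.

\bibitem{CM} Cioranescu, D.; Murat, F. A strange term coming from nowhere. In \textit{Topics in the Mathematical Modelling of Composite Materials}. Birkh\"auser: Boston, 1997, p. 45.

\bibitem{KO} Keller, J. B. \emph{Commun. Pure Appl. Math.} \textbf{1957}, \emph{10}, 503; Osserman, R. \emph{Pacific J. Math.} \textbf{1957}, \emph{7}, 1641.

\bibitem{Pinchover} Pinchover, Y. On positive Liouville theorems and asymptotic behavior of solutions of Fuchsian type elliptic operators. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{1994}, \emph{11}, 313.

\bibitem{WeiDu} Wei, L.; Du, Y. Exact singular behavior of positive solutions to nonlinear elliptic equations with a Hardy potential. \emph{J. Differ. Equ.} \textbf{2017}, \emph{262}, 3864.

\bibitem{CF} C\^{\i}rstea, F. C.; F\u{a}rc\u{a}\c{s}eanu, M. Sharp existence and classification results for nonlinear elliptic equations in $\R^N\setminus\{0\}$ with Hardy potential. arXiv:2009.00157.
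\end{thebibliography}
\end{document}
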